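\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb Z} \def\RR{\mathbb R} \def\CC{\mathbb C} \def\FF{\mathbb F}
\def\BB{\mathcal B} \def\HH{\mathcal H}
\def\CT{{\rm CT}} \def\St{{\rm St}} \def\PSL{{\rm PSL}} \def\GL{{\rm GL}}
\def\la{\langle} \def\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Isospectral walks and trigonometric polynomials]
{Random walks with equal return probabilities, and equimeasurable trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Laurent polynomials are called \emph{isospectral} if their $k$-th powers have the same constant term for every $k$. We determine the isospectral pairs with nonnegative coefficients. It follows that every finitely supported random walk on $\ZZ$ of mean zero is determined, up to scaling and reflection, by its return probabilities, which answers a question of Larsen. We then use permutation groups with a regular dihedral subgroup to show that a real trigonometric polynomial is determined by its distribution of values, up to an affine change of the variable.
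\end{abstract}

\maketitle

\noindent{\sc Keywords.} {\footnotesize random walk, trigonometric polynomial, constant term, monodromy group, regular dihedral subgroup}

\section{Introduction}

Let $f=\sum_jc_jz^j$ be a complex Laurent polynomial, and write $\CT(f)=c_0$. We call $f$ \emph{reduced} if the set $\{j: c_j\ne0\}$ contains integers of both signs and generates $\ZZ$. The \emph{degree} of $f$ always means its degree as a rational function. Two Laurent polynomials $f$ and $g$ are \emph{isospectral} if $\CT(f^k)=\CT(g^k)$ for all $k\ge1$. For instance, $f(z)$ and $f(\lambda z^a)$ are isospectral for all nonzero $\lambda\in\CC$ and $a\in\ZZ$. If the exponents of $f$ do not take both signs, then $\CT(f^k)=c_0^k$. So it is the reduced polynomials that one may hope to recover from their constant terms.

Such sequences have a long history. They count lattice paths, and their generating functions are expressed through the small roots of $f(z)=t$, see Banderier and Flajolet \cite{BF}. In 1998, Duistermaat and van der Kallen \cite{DK} determined when they vanish identically. If the $c_j$ form a probability distribution, then $\CT(f^k)$ is the probability that the corresponding random walk is at the origin after $k$ steps. In 2025, Larsen \cite{Larsen} asked whether one can hear the shape of a random walk, that is, whether a finitely supported walk of mean zero is determined by these probabilities up to scaling and reflection. He proved that, in several senses, most walks are. His proof combines Laplace's method with Galois theory, and depends on the classification of finite simple groups. Our first theorem covers all walks, with or without drift, and its proof does not need the classification.

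\begin{theorem}\label{Thm-1}
Let $f$ and $g$ be reduced Laurent polynomials with nonnegative coefficients. Then $f$ and $g$ are isospectral if and only if $g(z)=f(\lambda z^{\pm1})$ for some $\lambda>0$.

In particular, let $\mu$ and $\mu'$ be probability distributions of mean zero on $\ZZ$ whose supports are finite and generate $\ZZ$. If the two random walks have the same return probabilities, then $\mu'$ is $\mu$ or its reflection.
\end{theorem}

The same question arises for real trigonometric polynomials, where the coefficients have no sign. A Laurent polynomial $f$ is \emph{Hermitian} if $c_{-j}=\overline{c_j}$ for all $j$, that is, if $p(\theta)=f(e^{i\theta})$ is real. Two real trigonometric polynomials are \emph{equimeasurable} if they have the same distribution when $\theta$ is uniform on $[0,2\pi]$. The moments of this distribution are the numbers $\CT(f^k)$. By Szeg\H o's theorem \cite{GS}, it is also the limiting eigenvalue distribution of the Hermitian banded Toeplitz matrices with symbol $p$. The next theorem solves this inverse spectral problem.

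\begin{theorem}\label{Thm-2}
Two nonconstant real trigonometric polynomials $p$ and $q$ are equimeasurable if and only if
\[
p(\theta)=r(a\theta+\alpha),\qquad q(\theta)=r(a'\theta+\alpha')
\]
for some real trigonometric polynomial $r$, nonzero integers $a,a'$ and real numbers $\alpha,\alpha'$.
\end{theorem}

Neither theorem extends to arbitrary coefficients, even if one polynomial is nonnegative and the other is Hermitian; see Section~4. In both, finitely many constant terms suffice, see Lemma~\ref{Same}.

Our approach follows that of Pan, Yin and Zhou \cite{PYZ} to arc-transitive bi-dihedrants. They view the rotation of a dihedral subgroup as a permutation with few cycles, pass to a primitive section, and test the known primitive groups against the involution that inverts the rotation. Here the rotation is the monodromy at infinity, which has two cycles. This makes the space spanned multiplicatively by the roots of $f(z)=t$ irreducible, which is the main point in Theorem~\ref{Thm-1}. In the Hermitian case, complex conjugation supplies the inverting involution.

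Several ingredients come from earlier work. The module $M$ of Section~2.3 is used for moment problems by Pakovich \cite{Pak1} and by \'Alvarez, Bravo and Christopher \cite{ABC}, and the latter also exploit the extra symmetry of the real case. Lemma~\ref{Swap} is a monodromy version of Larsen's use of Laplace's method, and Lemma~\ref{Frob} is a form of the Schur--Wielandt argument \cite[Chapter IV]{Wielandt}.

\section{Preliminaries}

For a group acting on a finite set $B$, let $\St(B)$ be the module of real functions on $B$ with sum zero. A transitive action on at least two points is $2$-transitive if and only if $\St(B)$ is absolutely irreducible. We write $\delta_x$ and $1_B$ for indicator functions.

\subsection{Two known results}

The first result is due to Wielandt, Li \cite{Li}, and Song, Li and Zhang \cite{SLZ}; see also \cite[Theorem 2.2]{PYZ}. It depends on the classification of finite simple groups. We only need the socles.

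\begin{theorem}\label{Dih}
A primitive group of degree $2b\ge6$ with a regular dihedral subgroup is $2$-transitive. Its socle is elementary abelian of order $8$ or $16$, or is one of ${\rm A}_{2b}$, $\PSL_2(2b-1)$, ${\rm M}_{12}$, ${\rm M}_{22}$ and ${\rm M}_{24}$ in its natural action.
\end{theorem}

The second is due to Pakovich. Part (a) is \cite[Lemma 2.2 and Theorem 2.1]{Pak2} and part (b) is contained in \cite[Theorem 1.1]{Pak2}. We have omitted the cases in which $f$ is a function of $z^d$ with $d>1$.

\begin{theorem}\label{Dec}
Let $f$ be a reduced Hermitian Laurent polynomial.
\begin{itemize}
\item[(a)] If $f=A\circ w$ with $A,w$ rational and $\deg w>1$, then, after a M\"obius change of $w$, the function $A$ is a real polynomial and $w$ is a Hermitian Laurent polynomial.
\item[(b)] If $f=A_1\circ w_1=A_2\circ w_2$ with $A_i$ real polynomials and $w_i$ Hermitian, then either $w_1$ and $w_2$ are polynomials in a common Hermitian Laurent polynomial, or one of them has degree $2$.
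\end{itemize}
\end{theorem}

\subsection{Two combinatorial lemmas}

\begin{lemma}\label{Design}
Let $Y$ be primitive on a set $B$ of size $2b\ge6$, with a regular dihedral subgroup $D$. Let $N$ be a normal subgroup of $Y$ containing the cyclic subgroup $\la\rho\ra$ of index $2$ in $D$. Then $N$ is $2$-transitive on $B$, and every action of $N$ with the same permutation character is equivalent to this one.
\end{lemma}

\begin{proof}
The group $N$ contains the socle of $Y$, so by Theorem~\ref{Dih} it is $2$-transitive unless $Y$ is affine. In the affine case, the orbits of the stabilizer $N_0$ on nonzero vectors have a common length $\ell$. If $2b=8$, then $\rho$ has order $4$, so $N_0\ne1$ and $\ell=7$. If $2b=16$, then $\rho$ has order $8$, so $N_0$ has an element of order $4$ and $\ell\in\{5,15\}$. Suppose $\ell=5$. Then $N$ is primitive, as $6$ and $11$ do not divide $16$. Hence $ND$ is $2$-transitive. As $|ND:N|\le2$, the group $N_0$ has at most two orbits on nonzero vectors, a contradiction.

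Now let $N$ act on $B'$ with the same character. Then $N$ is $2$-transitive on $B'$ and has two orbits on $B\times B'$. A smallest one assigns to the points of $B'$ distinct $k$-subsets of $B$, where $k\le b$. If $k=1$, the actions are equivalent. Suppose $k\ge2$. Then these subsets are the blocks of a symmetric $2$-design, so $2b-1$ divides $k(k-1)$. This excludes $k=2$ and $2b=8$.

If the socle is $3$-transitive, the derived design is a $2$-design with $2b-1$ points and $k$ blocks, contrary to Fisher's inequality. Suppose the socle is $\PSL_2(q)$, with $q$ a power of the prime $p$. A block stabilizer has index $q+1$ in $N$, so it contains a Sylow $p$-subgroup of the socle. That subgroup has orbits of lengths $1$ and $q$, which contradicts $2\le k\le b$.

It remains to treat $2b=16$ and $k=6$. The blocks are then the translates of a $(16,6,2)$ difference set in $\FF_2^4$. Its indicator is a bent function, and hence is quadratic with a nondegenerate polar form $\beta$, see \cite{Rothaus}. The $32$ quadratic functions with polar form $\beta$ are the indicators of the blocks and their complements. So $\beta$ determines the design and is preserved by $N_0$. If the irreducible group $N_0$ preserved two such forms, its commuting field would be larger than $\FF_2$, and so $N_0\le\GL_2(4)$. But $\GL_2(4)$ has no element of order $4$. Thus there is only one $N$-invariant design with these parameters, and $D$ preserves it. This gives a $(16,6,2)$ difference set in the dihedral group of order $16$, and none exists \cite{Kibler}.
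\end{proof}

Call a function $a$ on $\ZZ_n$ an \emph{order function} if $a(j)$ depends only on the order of $j$. Let $a^{*p}$ denote its $p$-fold convolution.

\begin{lemma}\label{Frob}
Let $a:\ZZ_n\to\{0,\pm1\}$ be an order function, and let $h\in\ZZ_n$ have prime order $p$. Let $T$ be the set of $j$ of order prime to $p$ with $a(j)\ne a(j+h)$. Then $a$ is constant on every coset of $\la h\ra$ disjoint from $T$. If $p$ is odd, then $T=\{j: p\nmid a^{*p}(j)\}$.
\end{lemma}

\begin{proof}
A coset of $\la h\ra$ has at most one element of order prime to $p$, and all its other elements have equal orders. This proves the first statement. Next, $a^{*p}(j)\equiv\sum_{pi=j}a(i)\pmod p$. If $p$ divides the order of $j$, the sum is empty or has $p$ equal terms. Otherwise one solution $i$ has the same order as $j$, and the sum is congruent to $a(j)-a(j+h)$. This number has absolute value at most $2$.
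\end{proof}

\subsection{The root space}

Let $f$ and $g$ be reduced. We work in the field of Puiseux series in $1/t$, with the valuation $\nu$ for which $\nu(1/t)=1$ and the automorphism $\sigma:t^r\mapsto e^{2\pi ir}t^r$. Let $L$ be the subfield generated over $\CC(t)$ by the roots of $f(z)=t$ and $g(z)=t$, and let $X$ be its Galois group. Then $\sigma$ restricts to a generator of the inertia group of $\nu$ in $X$. The roots converge for large real $t$, and continuation along loops induces elements of $X$.

For $z\in L^*$, let $[z]$ be its class in the real vector space $(L^*/\CC^*)\otimes\RR$, written additively. The valuation $\nu$ is a linear form on this space. Distinct roots of $f(z)=t$ have distinct classes, since $f(\lambda z)=f(z)$ forces $\lambda=1$. Put
\[
\Omega=\{[z]: f(z)=t\},
\]
and call the span $V_f$ of $\Omega$ the \emph{root space} of $f$. The group $X$ is transitive on $\Omega$. Let $f$ have poles of orders $e_0$ and $e_\infty$ at $0$ and $\infty$. Then $\sigma$ has exactly two cycles on $\Omega$: the set $U$ of the $e_0$ classes of valuation $1/e_0$, and the set $W$ of the $e_\infty$ classes of valuation $-1/e_\infty$. Let
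\[
v=\frac{1_U}{e_0}-\frac{1_W}{e_\infty}\in\RR^\Omega,
\]
and let $M$ be the $X$-submodule generated by $v$. The corresponding objects for $g$ are marked with a prime.

\begin{lemma}\label{Irr}
The module $M$ is absolutely irreducible, and the map $\Phi:\RR^\Omega\to V_f$ with $\Phi(\delta_x)=x$ has kernel $M^\perp$. In particular, $V_f\cong M$.
\end{lemma}

\begin{proof}
All vectors of $M\otimes\CC$ have sum zero, so those fixed by $\sigma$ are multiples of $v$. If $M\otimes\CC=M_1\oplus M_2$ as a module, both components of $v$ are fixed by $\sigma$, so one of them vanishes. As $v$ is a generator, $M_1$ or $M_2$ is zero.

The roots of $f(z)=t$ have no zeros or poles over finite values of $t$, and the places over $t=\infty$ are the conjugates of $\nu$. Hence a monomial in the roots is constant if and only if its exponent vector is orthogonal to all $X$-images of $v$. Tensoring with $\RR$ gives $\ker\Phi=M^\perp$.
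\end{proof}

\begin{lemma}\label{Same}
Suppose that $\CT(f^k)=\CT(g^k)$ for $1\le k\le2^{\deg f+\deg g}$. Then $f$ and $g$ are isospectral, $\sum_{x\in U}x=\sum_{x\in U'}x$, and $V_f=V_g$.
\end{lemma}

\begin{proof}
Let $\Pi_f$ be the product of the roots of $f(z)=t$ of positive valuation. For large $t$, the residue theorem gives
\[
\sum_{k\ge0}\frac{\CT(f^k)}{t^{k+1}}
=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{z(t-f(z))}
=-\frac{d}{dt}\log\Pi_f .
\]
Put $K=2^{\deg f+\deg g}$. Then a constant multiple $h$ of $\Pi_f/\Pi_g$ satisfies $\nu(h-1)>K$. The element $h$ is integral over $\CC[t]$. It has at most $K/4$ conjugates, each of valuation at least $-2$. So the product of the conjugates of $h-1$ is a polynomial in $t$ of positive valuation, and $h=1$. This proves the first two statements. The vector $[\Pi_f]=[\Pi_g]$ has valuation $1$, so it is a nonzero vector of $V_f\cap V_g$. Both modules are irreducible, and hence they are equal.
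\end{proof}

If $[z]=\pm[y]$ for roots of $f(z)=t$ and $g(y)=t$, then $z=\lambda y^{\pm1}$ for a constant $\lambda$. As $y$ is transcendental over $\CC$, it follows that $g(y)=f(\lambda y^{\pm1})$ identically. So in both theorems our aim is to prove that
\begin{equation}\label{Goal}
x'=\pm x\quad\text{for some }x\in\Omega\text{ and }x'\in\Omega'.
\end{equation}

\section{Proof of Theorem~\ref{Thm-1}}

In this section $f$ and $g$ are reduced and isospectral, with nonnegative coefficients, and $V=V_f=V_g$. The function $f(e^s)$ is strictly convex on $\RR$ and tends to infinity at both ends. So $f$ has a unique positive critical point. After replacing the variables by positive multiples, we may assume that $f'(1)=g'(1)=0$.

\begin{lemma}\label{Swap}
There are distinct $x_1,x_2\in\Omega$ and distinct $x_1',x_2'\in\Omega'$ such that $\delta_{x_2}-\delta_{x_1}\in M$, $\delta_{x_2'}-\delta_{x_1'}\in M'$ and $x_2-x_1=x_2'-x_1'$.
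\end{lemma}

\begin{proof}
We may assume that $t_0:=f(1)\ge g(1)$. Let $\varepsilon>0$ be small. Take a path in $\{|t|>t_0\}$ from a large real value to $t_0+\varepsilon$ that avoids the branch points. Let $\gamma\in X$ be induced by following this path, going once round $|t-t_0|=\varepsilon$, and returning.

Since $|f|\le t_0$ on the unit circle, no root crosses that circle along the path. If $|z|=1$ and $f(z)=t_0$, then $z^j=1$ whenever $c_j\ne0$, so $z=1$. This is a root of multiplicity exactly $2$, because $f''(1)=\sum j^2c_j>0$. At $t=t_0+\varepsilon$ it splits into real roots $z_1<1<z_2$, which are exchanged by the small loop. All other roots stay off the unit circle during that loop. Hence
\[
U^\gamma=(U\setminus\{x_1\})\cup\{x_2\}\quad\text{for some }x_1\in U,\ x_2\in W.
\]
Thus $v^\gamma-v$ is a nonzero multiple of $\delta_{x_2}-\delta_{x_1}$, and $\gamma$ changes $\sum_{x\in U}x$ by $x_2-x_1\ne0$.

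If $g(1)<t_0$, the whole loop lies in $\{|t|>g(1)\}$. Then $\gamma$ preserves $U'$, contrary to Lemma~\ref{Same}. So $g(1)=t_0$, and the same description of $\gamma$ holds for $g$. Lemma~\ref{Same} now gives $x_2-x_1=x_2'-x_1'$.
\end{proof}

\begin{lemma}\label{Roots}
There is an $X$-invariant partition $\BB$ of $\Omega$ such that $M=\bigoplus_{B\in\BB}\St(B)$. The $X$-orbit of $x_2-x_1$ in $V$ is
\[
R=\{x-y: x,y\text{ are distinct points of one block of }\BB\}.
\]
\end{lemma}

\begin{proof}
Let $\BB$ be the set of components of the graph on $\Omega$ with edge set $\{x_1,x_2\}^X$. The images of $\delta_{x_2}-\delta_{x_1}$ span $\bigoplus_B\St(B)$, and they span $M$ by Lemma~\ref{Irr}. So $M$ is induced from the $X_B$-module $\St(B)$, which must be absolutely irreducible too. Hence $X_B$ is $2$-transitive on $B$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-1}.}
Sufficiency is clear. For necessity, apply Lemma~\ref{Roots} to $f$ and to $g$. We obtain partitions $\BB$ and $\BB'$ with the same set $R$. Transport the standard inner products of $M$ and $M'$ to $V$. They are proportional by irreducibility, and they are equal because both give the elements of $R$ squared norm $2$.

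Join two elements of $R$ when they are not orthogonal. The components of this graph span the subspaces $\Phi(\St(B))$ with $B\in\BB$, and likewise for $g$. So $\Phi(\St(B))=\Phi'(\St(B'))$ for some $B\in\BB$ and $B'\in\BB'$, and these blocks have the same size $d$. For $x\in B$ we have $x=\Phi(\delta_x-1_B/d)$, and similarly for $B'$.

Take $x'\in B'$. It has squared norm $(d-1)/d$, and its inner products with the elements of $R$ lie in $\{0,\pm1\}$. Write $x'=\Phi(a)$ with $a\in\St(B)$. Then $a(x)-a(y)\in\{0,\pm1\}$ for all $x,y\in B$, so $a$ takes two values, which differ by $1$. If the larger is taken $j$ times, the squared norm of $a$ is $j(d-j)/d$. Hence $j=1$ or $d-1$, which gives \eqref{Goal}.

Thus $g(z)=f(\lambda z^{\pm1})$. We have $\lambda^j>0$ whenever $c_j\ne0$, so $\lambda>0$. For walks of mean zero no rescaling was needed. Both $1$ and $\lambda$ are then positive critical points of $f$, so $\lambda=1$. \qed

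\section{Examples of isospectral pairs}

The first example shows that the factor $\lambda$ in Theorem~\ref{Thm-1} is needed for walks with drift.

\begin{example}
Let $f=\frac67z+\frac17z^{-2}$. Then $f(z/2)=\frac37z+\frac47z^{-2}$. These polynomials define two walks with the same return probabilities, and neither walk is the reflection of the other.
\end{example}

The second shows that the hypotheses of the two theorems cannot be mixed.

\begin{example}
Let
\[
f=z^{-1}(1+z)^4,\qquad g=(2+z+z^{-1})^2(2-z-z^{-1}).
\]
Both are reduced, $f$ has nonnegative coefficients, and $g$ is Hermitian. Euler's beta integral gives
\[
\CT(g^k)=\frac1{2\pi}\int_0^{2\pi}\Big(2\cos\frac\theta2\Big)^{4k}\Big(2\sin\frac\theta2\Big)^{2k}d\theta
=\frac{(4k)!}{k!\,(3k)!}=\CT(f^k).
\]
So $f$ and $g$ are isospectral, although their degrees are $4$ and $6$.
\end{example}

\section{Proof of Theorem~\ref{Thm-2}}

In this section $f$ and $g$ are reduced, Hermitian and isospectral, and $V=V_f=V_g$. Let $\kappa$ conjugate the coefficients of Puiseux series. If $f(z)=t$, then $f(1/z^\kappa)=t$, and similarly for $g$. So $\kappa$ preserves $L$, and $\tau:[z]\mapsto-[z^\kappa]$ is a linear involution of $V$ that preserves $\Omega$ and $\Omega'$. It normalizes $X$, inverts $\sigma$, and exchanges $U$ with $W$ and $U'$ with $W'$. Put
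\[
G=\la X,\tau\ra\le\GL(V),\qquad D=\la\sigma,\tau\ra .
\]
As $\Omega$ and $\Omega'$ both span $V$, the group $G$ is faithful on each. Hence $f$ and $g$ have the same degree $2n$, where $n$ is the order of $\sigma$. The dihedral group $D$ is regular on $\Omega$ and on $\Omega'$. All points of these sets have valuation $\pm1/n$, so \eqref{Goal} holds as soon as a point of $\Omega'$ is proportional to a point of $\Omega$.

From now on a \emph{block} means a block of imprimitivity with more than one point, possibly the whole set. By L\"uroth's theorem and Theorem~\ref{Dec}(a), the block systems of $X$ on $\Omega$ are given by the fibres of the Hermitian right factors $w$ of $f$. They are therefore preserved by $\tau$, so $X$ and $G$ have the same blocks. Every block has equally many points in $U$ and $W$. Hence $1_B\in M^\perp$, that is,
\begin{equation}\label{Sum}
\sum_{x\in B}x=0\quad\text{for every block }B.
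\end{equation}
In particular, a block of size $2$ has the form $\{x,-x\}$. We say that $f$ has \emph{quadratic type} if all its minimal blocks have size $2$.

Suppose first that $B$ is a minimal block of size $2b\ge4$, and let $w$ be the corresponding factor. Put $m=n/b$ and $B_i=B^{\sigma^i}$ for $i\in\ZZ_m$. Let $N$ be the normal closure of $\rho=\sigma^m$ in $G$. It fixes every $B_i$. The group induced by $G_{B_i}$ on $B_i$ is primitive, and contains the regular dihedral group $D_{B_i}$. The reflections in $D_{B_i}$ act on the indices as $j\mapsto2i-j$.

If $b\ge3$, then $\St(B_i)$ is an absolutely irreducible $N$-module by Lemma~\ref{Design}. If $b=2$, then $N$ and $D_{B_i}$ both induce the Klein four-group on $B_i$. In that case $\St(B_i)$ is a sum of three linear characters of $N$ with trivial product. They are fixed by $D_{B_i}$ and permuted transitively by $X_{B_i}$.

Call $B_i$ and $B_j$ \emph{linked} if $\St(B_i)$ and $\St(B_j)$ have a common irreducible $N$-constituent. Let $c$ be the number of blocks linked to $B$, including $B$.

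\begin{lemma}\label{Link}
Either $c=1$, or $c=2$ and the blocks linked to $B$ are $B$ and $-B$.
\end{lemma}

\begin{proof}
Assume that $c>1$.

\medskip
\noindent{\bf Case 1.} Suppose that $b\ge3$.

By Lemma~\ref{Design}, $N$ acts equivalently and $2$-transitively on linked blocks. So for $x\in B$, the set $F=\{y\in\Omega:N_y=N_x\}$ consists of one point from each block linked to $B$. It is a block of size $c$, and $|F\cap B|=1$. Hence the factors belonging to $F$ and $B$ are not polynomials in a common Hermitian Laurent polynomial. Theorem~\ref{Dec}(b) gives $c=2$, and $F=\{x,-x\}$ by \eqref{Sum}.

\medskip
\noindent{\bf Case 2.} Suppose that $b=2$.

For a character $\chi$ of $N$ in $\St(B)$, consider the set of $i\in\ZZ_m$ such that $\chi$ occurs in $\St(B_i)$. It contains $0$ and is invariant under reflection in each of its points, so it is a subgroup of $\ZZ_m$. The three choices of $\chi$ are conjugate, so they give subgroups of equal order, which coincide. Thus all blocks linked to $B$ carry the same three characters, and their union $C$ is a block. The factor belonging to $C$ is $A\circ w$ for a polynomial $A$ of degree $c$.

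After rotating $z$ and making a real affine change of $w$, we may write
\[
w=z^2+\alpha z+\bar\alpha z^{-1}+z^{-2},\qquad\alpha=\xi+i\eta\quad(\xi,\eta\in\RR).
\]
Let $z_1,z_2$ be the roots in $B\cap U$, and $z_3,z_4$ those in $B\cap W$. Put $u=z_1z_2+z_3z_4$. The resolvent cubic of the equation $w(z)=w(z_1)$ is
\[
u^3+w(z_1)(u^2-4)+(\alpha\bar\alpha-4)u-\alpha^2-\bar\alpha^2=0.
\]
It is irreducible over $\CC(w(z_1))$, since $X_B$ is primitive on $B$. So $\xi\eta\ne0$ and $w(z_1)=R(u)$, where
\[
R(u)=-u-\frac{\eta^2}{u-2}-\frac{\xi^2}{u+2}.
\]

Let $\chi$ be the character in $\St(B)$ with $\chi(\rho)=1$. It is afforded by $1_{B\cap U}-1_{B\cap W}$. Its stabilizer $X_\chi$ has index $3$ in $X_C$, and the fixed field of $X_\chi\cap X_B$ is $\CC(u)$. By L\"uroth's theorem, the fixed field of $X_\chi$ is $\CC(S(u))$ for a rational function $S$, and
\[
A\circ R=R_1\circ S,\qquad\deg R_1=3,\quad\deg S=c .
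\]
The place $\nu$ lies over $u=\infty$. Its inertia group in $X_C$ centralizes $\rho$, and so fixes $\chi$. Hence $R_1$ has a simple pole at $S(\infty)$. The poles of $A\circ R$ are $\infty$, $2$ and $-2$, each of order $c$. So $S$ is totally ramified at $\infty$, and we may take $S$ to be a polynomial. If $S(2)\ne S(-2)$, then $S$ is also totally ramified at $2$ and $-2$, which is impossible for $c>1$. Thus $S(2)=S(-2)$ is a double pole of $R_1$. It follows that $c=2k$ for an integer $k$, and that $A(R(u))$ is a rational function of $(u^2-4)^k$.

In particular, $A(R(u))$ is even. Comparing its leading terms at $u=\pm2$ gives $\xi^{2c}=\eta^{2c}$, and so $\xi^2=\eta^2$. Hence $R$ is odd and $A$ is even. Put $r=u^2-4$. Then
\[
R(u)^2=r^{-2}(r+4)(r+2\xi^2)^2,
\]
in which $r^{-2}$ and $r^{-1}$ have positive coefficients. So $r^{1-2k}$ has a nonzero coefficient in $A(R(u))$. Thus $k$ divides $1-2k$, and $c=2$.

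Finally, $\lambda=-\bar\alpha/\alpha$ satisfies $\lambda^2=-1$, and $w(\lambda/z)=-w(z)$. So the other block in $C$ consists of the classes $[\lambda/z_i]=-[z_i]$.
\end{proof}

Let $V_B$ be the span of $B$. By \eqref{Sum} and the $2$-transitivity of $G_B$, we have $V_B\cong\St(B)$. By Lemma~\ref{Link}, linked blocks have the same span. Therefore $V$ is the direct sum of the $m/c$ distinct subspaces $V_{B_i}$, it is multiplicity-free as an $N$-module, and
\begin{equation}\label{Dim}
\frac{\dim V}{n}=2-\frac1b\ \text{ if }c=1,\qquad
\frac{\dim V}{n}=1-\frac1{2b}\ \text{ if }c=2 .
\end{equation}

Next suppose that $f$ and $g$ have quadratic type; we allow $g=f$. Then every block is closed under negation. Write $U=\{e_i:i\in\ZZ_n\}$ with $e_i^\sigma=e_{i+1}$. Let $O\le\RR^\Omega$ be the space of odd functions, with basis $\varepsilon_i=\delta_{e_i}-\delta_{-e_i}$. The group $G$ acts on $O$ by signed permutation matrices, and $M\le O$. Let $\HH$ be the space of functions $a:\ZZ_n\to\RR$ for which
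\[
O'\to O,\qquad\varepsilon_j'\mapsto\sum_ia(i)\varepsilon_{i+j}
\]
commutes with $G$. It has the following properties.

\begin{itemize}
\item[(H1)] If $a\in\HH$ and $\varphi:\RR\to\RR$ is odd, then $\varphi\circ a\in\HH$.
\item[(H2)] If $a\in\HH$ and $a(-i)=a(i)$ for all $i$, then $a^{*p}\in\HH$ for odd $p$.
\item[(H3)] No nonzero $a\in\HH$ is invariant under a nonzero translation.
\end{itemize}

Indeed, equivariance says that certain matrix entries are equal or opposite, which gives (H1). Composing the map alternately with its transpose gives (H2). For (H3), suppose that $a$ is invariant under translation by $h\ne0$. Send $x\in\Omega'$ to the image of $\delta_x-\delta_{-x}$. The fibre containing $e_0'$ also contains $e_h'$. It is therefore a block and contains $-e_0'$, which forces $a=0$.

For an order function $a\in\HH$ with values in $\{0,\pm1\}$ and an odd prime $p\mid n$, let $a_p(j)$ be the sign of the least absolute residue of $a^{*p}(j)$ modulo $p$. Then $a_p$ is an order function in $\HH$, and its support is the set $T$ of Lemma~\ref{Frob}.

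\begin{lemma}\label{Odd}
If $f$ has quadratic type, then $M=O$, and so $\dim V=n$.
\end{lemma}

\begin{proof}
Take $g=f$, so that $\delta_0\in\HH$. The orthogonal projection of $O$ onto $M$ is given by some $a_0\in\HH$, and $na_0(i)$ is the trace of $\sigma^{-i}$ on $M$. As $M$ is defined over the rationals, $a_0$ is an order function.

Suppose $M\ne O$. Then $a_0$ is not a multiple of $\delta_0$. By (H1) there is a nonzero order function $a\in\HH$ with values in $\{0,\pm1\}$ and $a(0)=0$. Choose it so that the subgroup $H$ generated by its support is minimal. Let $h\in H$ have prime order $p$, with $p$ odd if possible, and let $T\subseteq H$ be as in Lemma~\ref{Frob}.

If $p=2$, then $H$ is a $2$-group, so $T\subseteq\{0\}$. If $p$ is odd, then $a_p-a_p(0)\delta_0$ is supported in a proper subgroup of $H$. It vanishes by minimality, and again $T\subseteq\{0\}$. So $a+a(h)\delta_0$ is invariant under translation by $h$, contrary to (H3).
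\end{proof}

\begin{lemma}\label{Large}
If $f$ or $g$ is not of quadratic type, then \eqref{Goal} holds.
\end{lemma}

\begin{proof}
By \eqref{Dim} and Lemma~\ref{Odd}, neither has quadratic type, and they have minimal blocks $B$ and $B'$ of the same size $2b\ge4$. So $\rho$ and $N$ are the same for both.

Suppose $b\ge3$. The irreducible $N$-submodules of $V$ are the subspaces $V_{B_i}$, so we may assume that $V_{B'}=V_B$. By Lemma~\ref{Design}, $N_x=N_{x'}$ for some $x\in B$ and $x'\in B'$. The fixed space of $N_x$ in $\St(B)$ has dimension $1$, so $x'$ is proportional to $x$.

Suppose $b=2$. A reflection in $D_{B'}$ fixes the three characters of $N$ in $V_{B'}$, and it fixes at most two of the subspaces $V_{B_i}$. So two of these characters occur in the same $V_{B_i}$, and then so does their product. As $V$ is multiplicity-free, we may again assume that $V_{B'}=V_B$. With respect to a $G$-invariant inner product, choose an orthonormal basis of $N$-eigenvectors in this space. The stabilizer of a point of $B$ or $B'$ is transitive on the three eigenlines. So the three coordinates of that point have equal absolute values. As $N$ induces all even sign changes, all eight sign patterns occur in $B\cup-B$. Hence each point of $B'$ is proportional to a point of $B$.
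\end{proof}

\begin{lemma}\label{Hadamard}
Suppose that $f$ and $g$ have quadratic type and that \eqref{Goal} fails. Then $\ZZ_n$ has a subgroup $H$ of order $4$ and, after a cyclic relabelling,
\[
e_j'=\frac12\sum_{i\in j+H}\pm e_i\quad\text{for all }j,
\]
where the signs for $i,j\in H$ form a Hadamard matrix.
\end{lemma}

\begin{proof}
By Lemma~\ref{Odd}, $(e_i)$ and $(e_j')$ are bases of $V$. By Lemma~\ref{Irr}, $\HH$ has dimension $1$ and is spanned by the change of basis. So (H1) gives
\[
e_j'=\lambda\sum_ia(i)e_{i+j}
\]
with $\lambda>0$ and $a\in\HH$ taking values in $\{0,\pm1\}$. By Schur's lemma, the circulant matrix of $a$ times its transpose is $kI$, where $k$ is the size of the support of $a$. Thus $\hat a(\chi)=\sum_ia(i)\chi(i)$ has absolute value $\sqrt k$ for every character $\chi$ of $\ZZ_n$. The trivial character shows that $\sqrt k$ is an integer, and taking valuations gives $\lambda=1/\sqrt k$. Since \eqref{Goal} fails, $k>1$.

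We have $e_i^\tau=-e_{s-i}$ and $(e_j')^\tau=-e'_{s'-j}$ for some $s,s'\in\ZZ_n$. Hence $a(s-s'-i)=a(i)$ for all $i$. If $n$ were even and $s-s'$ odd, then $\hat a$ would vanish at the character of order $2$. So $s-s'\in2\ZZ_n$, and after relabelling we have $a(-i)=a(i)$. Then each $\hat a(\chi)$ is real, and equals the integer $\pm\sqrt k$. By Galois conjugation and Fourier inversion, $a$ is an order function.

For an odd prime $p\mid n$, we have $a_p\ne0$ by Lemma~\ref{Frob} and (H3). As $\dim\HH=1$, it follows that $a$ is supported on elements of order prime to $p$. So $a$ is supported on the Sylow $2$-subgroup, and $n$ is even. Let $h=n/2$ and take $\chi$ with $\chi(h)=-1$. Lemma~\ref{Frob} gives $\hat a(\chi)=a(0)-a(h)$. Hence $k=4$, and $0$ and $h$ lie in the support. Its other two elements must be those of order $4$.
\end{proof}

\begin{lemma}\label{Small}
If $f$ and $g$ have quadratic type, then \eqref{Goal} holds.
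\end{lemma}

\begin{proof}
Suppose not. Let $V_0$ be the span of the $e_i$ with $i\in H$, where $H$ is as in Lemma~\ref{Hadamard}. Since $G$ permutes the supports of the $e_j'$, the sets $C=\Omega\cap V_0$ and $C'=\Omega'\cap V_0$ are blocks of size $8$. They have the same stabilizer $Y$ in $X$. After rotating the variables, $f$ and $g$ are real polynomials in $z+z^{-1}$. The fixed field of $Y$ is then $\CC(s)$, where
\[
s=A_1(z+z^{-1})=A_2(y+y^{-1})
\]
for the roots $z$ in $C$ and $y$ in $C'$. Here $A_1$ and $A_2$ are quartic polynomials, and each becomes real after an affine change of $s$. (The generators given by the two factors are affinely related, as each has its pole at the unique pole of $t$.) Both $C$ and $C'$ span $V_0$. So the two covers of the $s$-line have the same branch points, and their local monodromies have the same orders.

The group $Y$ acts on $V_0$ by signed permutations of the $e_i$. At a finite point $s_*$, the cycles of an inertia generator on the four lines $\RR e_i$ correspond to the roots of $A_1(x)=s_*$, with lengths equal to the multiplicities. The product of the signs along a cycle is $-1$ exactly when the root is $\pm2$. The eight vectors of $C'$ have coordinates $\pm\frac12$, and their numbers of minus signs have the same parity. So each element of $Y$ makes an even number of sign changes. It follows that $A_1(2)=A_1(-2)$. Call this value $s_1$, and define $s_2=A_2(\pm2)$ in the same way.

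Write $A_1-s_1=(x^2-4)Q(x)$. If $Q$ has a double root $x_0$, then $(z-z^{-1})(z+z^{-1}-x_0)$ is a right factor of $f$. Its fibres are blocks not closed under negation, which is impossible. Also $A_1$ is not even, since $f$ is reduced. So $Q$ has two distinct roots, and they are not $2$ and $-2$. Therefore $A_1-s_1$ has a simple root in $\{2,-2\}$ and a simple root outside this set. An inertia generator at $s_1$ thus negates one $e_i$ and fixes another, so it preserves none of the lines $\RR e_j'$ in $V_0$. Hence $A_2-s_1$ has no simple root. By symmetry, neither has $A_1-s_2$, and so
\[
A_1=s_2+\lambda P^2,\qquad P=x^2+\beta x+\beta_0,\quad\lambda\ne0 .
\]
Here $\beta$ is real, because $A_1$ is real up to an affine change of $s$, and $\beta\ne0$ because $A_1$ is not even. From $P(2)^2=P(-2)^2$ we obtain $\beta_0=-4$.

Now $P$ has two distinct roots, both different from $\pm2$. So the local monodromy at $s_2$ has order $2$, and by symmetry so has that at $s_1$. If $\beta=\pm4$, then $\mp2$ is a double root of $A_1-s_1$, and the local monodromy at $s_1$ has order $4$. Hence $\beta\ne\pm4$. The finite branch points of the first cover are
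\[
s_2,\qquad s_1=s_2+4\lambda\beta^2,\qquad s_3=s_2+\lambda(4+\beta^2/4)^2 .
\]
Since $0<4\beta^2<(4+\beta^2/4)^2$, these are three distinct collinear points with $s_1$ in the middle. The same argument for the second cover puts $s_2$ in the middle, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-2}.}
The maps $\theta\mapsto a\theta+\alpha$ preserve the uniform measure on the circle, which proves sufficiency. Conversely, let $p$ and $q$ be equimeasurable. Write $p(\theta)=f(e^{ia\theta})$ and $q(\theta)=g(e^{ia'\theta})$, where $a,a'$ are positive integers and $f,g$ are reduced and Hermitian. Since $p$ and $q$ have the same moments, $f$ and $g$ are isospectral. Lemmas~\ref{Large} and~\ref{Small} give \eqref{Goal}, so $g(z)=f(\lambda z^{\pm1})$. The two extreme coefficients of a Hermitian Laurent polynomial have equal absolute values, so $|\lambda|=1$. The theorem follows with $r(\theta)=f(e^{i\theta})$. \qed

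\end{document}
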